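\documentclass[12pt,a4paper]{amsart}

\usepackage[british]{babel}
\usepackage[utf8]{inputenc}
\usepackage{mathtools,amsthm,amssymb,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Dif}{\mathrm{D}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\Rbb}{\mathbb{R}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Ucal}{\mathcal{U}}
\newcommand{\Rcal}{\mathcal{R}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\tF}{\tilde{\digamma}}
\newcommand{\tvs}{\tilde{\varsigma}}

\begin{document}

\title[Optimal constants for Gevrey implicit mappings]
{Optimal constants in the Gevrey class\\ implicit mapping theorem}
\author{Claude}
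\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider mappings between Banach spaces that are defined by a residual
equation with stability constant $\alpha$, where the $n$th derivative of the
residual is bounded by $(n!)^s\varsigma\digamma^n$. Harbrecht, Schmidlin and
Schwab proved bounds of the same form for the solution mapping, with
$\digamma$ replaced by $(3+\sqrt8)K^2\digamma$, where
$K=\alpha\varsigma\digamma$, and asked whether these are optimal. We show that,
for all $s>1$ and $K>1$, the infimum of the possible growth constants is
$\max\{1,K-1\}\digamma$. For $K\ge2$ it is attained if and only if $s\ge2$,
and for $K<2$ if and only if $s\ge3/2$. For $K\ge2$, we also find the best
bound for every single derivative and the optimal growth constant in the
analytic case $s=1$. For $s=1$ and $K<2$, this constant is located up to a
factor of three.
\end{abstract}

\maketitle

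\section{Introduction}
Error estimates for quasi-Monte Carlo quadrature, sparse grids and polynomial
approximation in uncertainty quantification start from bounds on the
derivatives of the solution of an operator equation with respect to its data.
Harbrecht, Schmidlin and Schwab \cite{HSS} derive such bounds from an abstract
theorem. Let $S$ be a local solution mapping of a residual equation
$R(d,u)=0$ in real Banach spaces, and suppose that
\[
  \|\Dif^nR\|\le(n!)^s\varsigma\digamma^n
  \quad\text{and}\quad
  \|(\Dif_2R)^{-1}\|\le\alpha
\]
with $s,\alpha,\varsigma,\digamma\ge1$. In terms of the condition number
$K=\alpha\varsigma\digamma$ and $c_\kappa=3+\sqrt8$, their result
\cite[Theorem~6]{HSS} is that
\begin{equation}\label{eq:goal}
  \|\Dif^nS\|\le(n!)^s\tvs\tF^n\quad\text{for all }n\ge1
\end{equation}
holds with $\tF=c_\kappa K^2\digamma$ and $\tvs=1/(c_\kappa K\digamma)$. They
end their article by asking whether these bounds are optimal. We call a growth
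constant $\tF$ \emph{admissible} if \eqref{eq:goal} holds with some $\tvs$ that
depends only on $s,\alpha,\varsigma,\digamma$ and $\tF$. The purpose of this
article is to find the admissible constants, as well as the best bound for
each $n$.

Three lines of earlier work bear on this problem. The first is Cauchy's method
of majorants, see \cite{KP}. Komatsu \cite{Kom} used majorants to prove the
implicit function theorem in Denjoy--Carleman classes, and versions in Banach
spaces are found in \cite{Koi,RS,Yam}. These results identify the class of the
solution, but allow the growth constant to deteriorate. For inverses of Gevrey
mappings close to the identity, Bounemoura and F\'ejoz \cite[Appendix~B]{BF}
bound the deterioration in terms of the distance to the identity. The second
line consists of explicit estimates for particular parametric equations, for
instance by the alternative-to-factorial technique of Chernov and L\^e
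\cite{CL1,CL2} or, for a linear problem, by Rohner and Schwab \cite{RoS}. The
third is the asymptotic theory of divergent power series in one variable, see
Bender \cite{Ben} and Borinsky \cite{Bor}. In particular, Janson, Jonsson and
Stef\'ansson \cite{JJS} showed that sums over trees with weights
$(k!)^\sigma$ are dominated by trees with one vertex of large degree, and
they found corrections of the type $\exp(n^{1-\sigma})$. We use majorants and
the idea of one dominant vertex below. We know of no earlier determination of
the optimal constants in \eqref{eq:goal}.

\subsection{Layout}
Section~\ref{sec:fixed} treats general weight sequences. It contains the best
bound of each order in Theorem~\ref{thm:exact} and the analytic case in
Theorem~\ref{thm:analytic}. Section~\ref{sec:gevrey} is devoted to Gevrey
classes with $s>1$ and leads to the main result, Theorem~\ref{thm:main}. The
questions that remain open are listed in Section~\ref{sec:conclusion}.

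\subsection{Contributions}
One always has $K\ge1$, and $K=1$ forces $S$ to be locally constant. For
$K>1$, we prove the following.
\begin{enumerate}
\item With $q=(\sqrt K+\sqrt{K+1})^2$, the admissible constants are given by
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c}
 & 1<K<2 & K\ge2\\ \hline
 s=1 & q\digamma/3\le\inf\tF\le q\digamma & \tF\ge(K-1)q\digamma\\
 1<s<3/2 & \tF>\digamma & \tF>(K-1)\digamma\\
 3/2\le s<2 & \tF\ge\digamma & \tF>(K-1)\digamma\\
 s\ge2 & \tF\ge\digamma & \tF\ge(K-1)\digamma
\end{array}
\]
Every entry except the upper left one is necessary and sufficient. Thus
$c_\kappa K^2\digamma$ is never optimal, and the true dependence on $K$ is
linear as soon as $s>1$.
\item For $K\ge2$, we compute the best bound for $\|\Dif^nS\|$ exactly, for
every $n$ and every weight sequence.
\item For $s>1$, we determine the order of the subexponential factor in the
best bound. When $K<2$, this requires a cancellation in the Fa\`a di Bruno
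formula which majorants do not detect and which produces the threshold
$s=3/2$.
\end{enumerate}

\subsection{Notation}
All Banach spaces are real and nontrivial. As in \cite{HSS}, products carry the
norm $\|(x,y)\|=\max\{\|x\|,\|y\|\}$, and Fr\'echet derivatives are measured
in the norm of multilinear maps. We write $C(n,r)$ for the set of $r$-tuples of
positive integers with sum $n$, and $\Pcal(n,r)$ for the set of partitions of
$\{1,\dots,n\}$ into $r$ nonempty blocks. The coefficient of $t^n$ in a formal
power series $g$ is denoted by $[t^n]g$.

\section{Best bounds for implicit mappings}\label{sec:fixed}
We reduce the problem to a normalised one at a single point and compare the
latter with a scalar equation.

\subsection{Residual equation}
Let $\alpha,\varsigma,\digamma>0$, and let $(m_n)_{n\ge0}$ be a positive
sequence with $m_0=m_1=1$. The choice $m_n=(n!)^{s-1}$ gives the setting of
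\cite[Assumption~1]{HSS}.

\begin{assumption}\label{ass}
The sets $D\subset\Dcal$ and $U\subset\Ucal$ are open subsets of Banach spaces,
and $R\colon D\times U\to\Rcal$ is a smooth mapping into a Banach space with
\begin{equation}\label{eq:Rbound}
  \|\Dif^nR(d,u)\|\le n!\,m_n\varsigma\digamma^n
  \quad\text{for all }(d,u)\in D\times U\text{ and }n\ge0.
\end{equation}
The mapping $S\colon D^\star\to U$ is continuous on an open set
$D^\star\subset D$. For all $d\in D^\star$, we have $R(d,S(d))=0$, and
$\Dif_2R(d,S(d))$ has an inverse of norm at most $\alpha$.
\end{assumption}

By the classical implicit mapping theorem, $S$ is smooth. We set
\[
  K=\alpha\varsigma\digamma,\qquad \lambda=\max\{1,K-1\},\qquad
  B_n=\sup\|\Dif^nS(d)\|,
\]
where the supremum extends over all spaces and mappings that satisfy
Assumption~\ref{ass} and over all $d\in D^\star$. Hence $B_n$ is the best bound
of order $n$. In the Gevrey case, $\tF$ is admissible if and only if
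$\sup_{n\ge1}B_n/((n!)^s\tF^n)$ is finite, and this number is then the best
$\tvs$.

A smooth $\Ucal$-valued germ $\hat R$ at the origin of $\Dcal\times\Ucal$ will be
called \emph{$K$-normalised} if
\[
  \hat R(0)=0,\qquad \Dif_2\hat R(0)=\Id,\qquad
  \|\Dif^r\hat R(0)\|\le K\,r!\,m_r\quad\text{for all }r\ge1 .
\]
Its solution is the germ $\hat S$ with $\hat S(0)=0$ and
$\hat R(d,\hat S(d))=0$.

\begin{lemma}\label{lem:normal}
\leavevmode
\begin{enumerate}
\item[(a)] Under Assumption~\ref{ass}, there is for each $d\in D^\star$ a
$K$-normalised germ such that $\Dif^nS(d)=\digamma^{n-1}\Dif^n\hat S(0)$ for
all $n\ge1$.
\item[(b)] If a polynomial $\hat R\colon\Rbb^2\to\Rbb$ is $K'$-normalised for
some $K'<K$, then $B_n\ge\digamma^{n-1}|\hat S^{(n)}(0)|$ for all $n\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), take
\[
  \hat R(x,v)=\digamma\,\bigl(\Dif_2R(d,S(d))\bigr)^{-1}
  R\bigl(d+x/\digamma,\,S(d)+v/\digamma\bigr),
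\]
whose solution is $\hat S(x)=\digamma\,(S(d+x/\digamma)-S(d))$. For (b), choose
$K''\in(K',K)$ and put
\begin{equation}\label{eq:rescale}
  R(d,u)=\frac{\varsigma}{K''}\hat R(\digamma d,\digamma u),\qquad
  S(d)=\frac1\digamma\hat S(\digamma d).
\end{equation}
At the origin, all inequalities of Assumption~\ref{ass} are strict. As only
finitely many derivatives of $R$ are nonzero, they persist in a neighbourhood.
\end{proof}

\subsection{Fr\'echet derivatives of the solution mapping}
The derivatives of the residual with respect to the data and to the solution
share one bound. This gives a gain at first order.

\begin{lemma}\label{lem:first}
The solution of a $K$-normalised germ satisfies $\|\Dif\hat S(0)\|\le K-1$.
\end{lemma}

\begin{proof}
By the chain rule, $\Dif\hat R(0)[(h,k)]=k-\Dif\hat S(0)[h]$. Given a unit
vector $h$, choose a unit vector $k$ such that $-\Dif\hat S(0)[h]$ is a
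nonnegative multiple of $k$. Since $\|(h,k)\|=1$, we get
$1+\|\Dif\hat S(0)[h]\|\le K$.
\end{proof}

Consequently $K\ge1$, and $K=1$ implies that $\Dif S$ vanishes on $D^\star$.
From now on we assume $K>1$.

For the higher derivatives, let $G(d)=(d,\hat S(d))$. Given
$h_1,\dots,h_n\in\Dcal$ and a nonempty $P\subset\{1,\dots,n\}$, we abbreviate
$G_P=\Dif^{|P|}G(0)[h_i:i\in P]$. The Fa\`a di Bruno formula, applied to
$\hat R\circ G=0$, yields for $n\ge2$
\begin{equation}\label{eq:FdB}
  \Dif^n\hat S(0)[h_1,\dots,h_n]
  =-\sum_{r=2}^n\sum_{\pi\in\Pcal(n,r)}\Dif^r\hat R(0)[G_P:P\in\pi].
\end{equation}
Suppose that the $h_i$ are unit vectors and that $g(t)=\sum_{k\ge1}g_kt^k$
satisfies $\|\Dif^kG(0)\|\le k!\,g_k$ for $k<n$. There are
$n!/(i_1!\cdots i_r!)$ ordered partitions with block sizes $i\in C(n,r)$, and
each partition has $r!$ orderings. Hence, for $2\le r\le n$,
\begin{equation}\label{eq:triangle}
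  \frac1{n!}\sum_{\pi\in\Pcal(n,r)}\bigl\|\Dif^r\hat R(0)[G_P:P\in\pi]\bigr\|
  \le Km_r\sum_{i\in C(n,r)}g_{i_1}\cdots g_{i_r}=Km_r[t^n]g^r .
\end{equation}

\subsection{Combinatorial results}
Let $a(t)=\sum_{n\ge1}a_nt^n$ be the formal solution of
\begin{equation}\label{eq:a}
  a=t+K\sum_{r\ge2}m_ra^r .
\end{equation}
Thus $a_1=1$, $a_2=Km_2$ and $a_3=Km_3+2K^2m_2^2$. We write $a_n(K)$ when the
dependence on $K$ matters, and in this subsection $K$ may be any positive
number. Put $\psi(x)=\sum_{r\ge2}m_rx^{r-1}$. The Lagrange inversion formula
\cite[Theorem~5.4.2]{Sta} gives, for $n\ge2$,
\begin{equation}\label{eq:Lagrange}
\begin{aligned}
  a_n&=\frac1n[x^{n-1}]\bigl(1-K\psi(x)\bigr)^{-n}\\
  &=\frac1n\sum_{l=1}^{n-1}\binom{n+l-1}{l}
  \sum_{i\in C(n-1,l)}K^lm_{i_1+1}\cdots m_{i_l+1}.
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:q}
Let $m_r=1$ for all $r$, and let $q=q(K)=(\sqrt K+\sqrt{K+1})^2$. Then
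$a_n\le q^{n-1}$ for all $n\ge1$, and $\limsup a_n^{1/n}=q$.
\end{lemma}

\begin{proof}
Equation~\eqref{eq:a} becomes $(1+K)a^2-(1+t)a+t=0$. As $q+1/q=4K+2$,
\[
  a(t)=\frac{1+t-\sqrt{(1-qt)(1-t/q)}}{2(1+K)} .
\]
The radius of convergence is $1/q$. Letting $t$ increase to $1/q$, we find
\[
  \sum_{n\ge2}a_nq^{1-n}=\frac{q+1}{2(1+K)}-1=\sqrt{\frac{K}{K+1}}<1 .\qedhere
\]
\end{proof}

For $p\ge2$, let $a^{[p]}$ and $\psi_p$ be the series obtained in place of $a$
and $\psi$ when $m_r$ is replaced by zero for all $r>p$. Then $a^{[p]}_n=a_n$
for $n\le p$. We also put $\omega_p=m_p^{1/(p-1)}$.

\begin{lemma}\label{lem:logconvex}
Let $(m_n)$ be logarithmically convex.
\begin{enumerate}
\item[(a)] With $M_n=\max\{Km_n,(Km_2)^{n-1}\}$, we have
$M_n\le a_n\le c_\kappa^{n-1}M_n$ for all $n\ge2$.
\item[(b)] If $m_n^{1/n}\to\infty$, then for each $\theta\in(0,1)$ there is a
$p_0$ such that $a_n^{[p]}\le\theta^{-2n}\omega_p^{n-1}$ for all $p\ge p_0$ and
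$n\ge2$. In particular, $(a_n/m_n)^{1/n}\to1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The terms $l=1$ and $l=n-1$ in \eqref{eq:Lagrange} give the lower bound. By
logarithmic convexity,
\[
  K^lm_{i_1+1}\cdots m_{i_l+1}\le K^lm_2^{l-1}m_{n-l+1}.
\]
The right-hand side is logarithmically convex in $l$. It is therefore largest
at $l=1$ or $l=n-1$, and so it is at most $M_n$. Hence $a_n/M_n$ is at most the
value of \eqref{eq:Lagrange} for $K=1$ and $m_r\equiv1$. By Lemma~\ref{lem:q},
this value is at most $q(1)^{n-1}=c_\kappa^{n-1}$.

(b) The sequence $(\omega_p)$ is nondecreasing and unbounded. For
$x=\theta/\omega_p$, dominated convergence shows that
\[
  \psi_p(x)=\sum_{r=2}^p(\theta\omega_r/\omega_p)^{r-1}\to0
  \quad\text{as }p\to\infty .
\]
So $1-K\psi_p(x)\ge\theta$ for large $p$. Since all coefficients in
\eqref{eq:Lagrange} are nonnegative,
\[
  a_n^{[p]}\le x^{1-n}\bigl(1-K\psi_p(x)\bigr)^{-n}
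  \le\theta^{-2n}\omega_p^{n-1}.
\]
The choice $p=n$ gives $Km_n\le a_n\le\theta^{-2n}m_n$ for large $n$.
\end{proof}

\subsection{Regularity estimates}

\subsubsection{Bounds of fixed order}

\begin{lemma}\label{lem:majorant}
For every $K$-normalised germ and all $n\ge1$,
\[
  \|\Dif^nG(0)\|\le n!\,a_n\max\{1,\|\Dif\hat S(0)\|\}^n\le n!\,a_n\lambda^n .
\]
\end{lemma}

\begin{proof}
The maximum equals $\gamma=\|\Dif G(0)\|$, which settles $n=1$. For $n\ge2$, we
have $\Dif^nG=(0,\Dif^n\hat S)$. The first inequality thus follows by induction
from \eqref{eq:FdB}, \eqref{eq:triangle} with $g(t)=a(\gamma t)$, and
\eqref{eq:a}. The second one is Lemma~\ref{lem:first}.
\end{proof}

\begin{theorem}\label{thm:exact}
Let $K>1$. Then $B_1=K-1$ and, for all $n\ge2$,
\begin{equation}\label{eq:sandwich}
  n!\,\digamma^{n-1}\lambda^nKm_n\le B_n\le n!\,\digamma^{n-1}\lambda^na_n .
\end{equation}
If $K\ge2$, then
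\begin{equation}\label{eq:exact}
  B_n=n!\,\digamma^{n-1}(K-1)^na_n\quad\text{for all }n\ge1 .
\end{equation}
\end{theorem}

\begin{proof}
The upper bounds follow from Lemmas~\ref{lem:normal}(a), \ref{lem:first}
and~\ref{lem:majorant}. For the lower bounds, let $n\ge2$, $1<K'<K$ and
$0<\beta\le1$. The functional $w=(1-\beta)d+\beta u$ on $\Rbb^2$ has norm one,
so that
\[
  \hat R(d,u)=u-(K'-1)d-K'\sum_{r=2}^nm_rw^r
\]
is $K'$-normalised. We have $\hat S'(0)=K'-1$ and, along the solution,
\[
  w=\bigl(1-\beta(2-K')\bigr)d+\beta K'\sum_{r=2}^nm_rw^r .
\]
Up to order $n$, this is \eqref{eq:a} with $\beta K'$ in place of $K$. We apply
Lemma~\ref{lem:normal}(b) and let $K'\to K$. This gives $B_1\ge K-1$ and
\begin{equation}\label{eq:beta}
  B_n\ge n!\,\digamma^{n-1}\beta^{-1}\bigl(1-\beta(2-K)\bigr)^na_n(\beta K).
\end{equation}
For $K\ge2$, the choice $\beta=1$ proves \eqref{eq:exact}, and then
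\eqref{eq:sandwich} holds because $a_n\ge Km_n$. For $K<2$, the lower bound in
\eqref{eq:sandwich} comes from $\hat R(d,u)=u-K'm_nd^n$.
\end{proof}

In the Gevrey case, Lemma~\ref{lem:logconvex}(a) turns \eqref{eq:sandwich} into
the explicit estimate
\begin{equation}\label{eq:explicit}
  B_n\le(c_\kappa\digamma)^{n-1}\lambda^n
  \max\bigl\{K(n!)^s,\ n!\,(2^{s-1}K)^{n-1}\bigr\},\qquad n\ge2 .
\end{equation}
Since $\lambda<K$ and $2^{n-1}\le n!$, this is always smaller than the bound
$(c_\kappa\digamma)^{n-1}K^{2n-1}(n!)^s$ of \cite{HSS}.

\subsubsection{Growth constants}
We start with the analytic case.

\begin{theorem}\label{thm:analytic}
Let $s=1$ and $K>1$. Then \eqref{eq:goal} holds with $\tF=\lambda q(K)\digamma$
and $\tvs=1/(q(K)\digamma)$. If $K\ge2$, no smaller $\tF$ is admissible. If
$K<2$, every admissible $\tF$ satisfies $\tF\ge\max\{1/3,K-1\}\,q(K)\digamma$.
\end{theorem}

\begin{proof}
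The first two claims follow from Theorem~\ref{thm:exact} and
Lemma~\ref{lem:q}. By \eqref{eq:beta}, an admissible $\tF$ satisfies
$\tF\ge(1-\beta(2-K))\,q(\beta K)\digamma$ for $0<\beta\le1$. The choices
$\beta=1$ and $\beta=1/3$ give the lower bounds $(K-1)q(K)\digamma$ and
$(1+K)q(K/3)\digamma/3$. Finally, $q(1/3)=3$ and $q'\ge4$ imply
\[
  (1+K)\,q(K/3)\ge(1+K)\bigl(3+\tfrac43(K-1)\bigr)\ge4K+2\ge q(K).\qedhere
\]
\end{proof}

As $q(K)/K$ is strictly decreasing, we have $\lambda q(K)<c_\kappa K^2$. Beyond
the analytic class, the factor $q(K)$ disappears altogether.

\begin{theorem}\label{thm:DC}
Let $K>1$, and let $(m_n)$ be logarithmically convex with
$m_n^{1/n}\to\infty$. Then $(B_n/(n!\,m_n))^{1/n}\to\lambda\digamma$. Moreover,
under Assumption~\ref{ass}, every $d\in D^\star$ satisfies
\[
  \limsup_{n\to\infty}\Bigl(\frac{\|\Dif^nS(d)\|}{n!\,m_n}\Bigr)^{1/n}
  \le\digamma\max\{1,\|\Dif S(d)\|\}.
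\]
\end{theorem}

\begin{proof}
Insert Lemma~\ref{lem:logconvex}(b) into \eqref{eq:sandwich} for the first
claim, and into Lemmas~\ref{lem:normal}(a) and~\ref{lem:majorant} for the
second.
\end{proof}

\begin{remark}
The special role of $K<2$ is caused by the maximum norm. If
$\Dcal\times\Ucal$ carries the sum norm instead, then $\|\Dif G(0)\|\le1+K$.
The same proof, with the polynomials $u-K'd-K'\sum_{r=2}^nm_r(d+u)^r$, then
gives $B_n=n!\,\digamma^{n-1}(1+K)^na_n$ for all $n\ge2$ and all $K>1$.
\end{remark}

\section{Optimal \texorpdfstring{$s$}{s}-Gevrey regularity}\label{sec:gevrey}
In this section, $\sigma=s-1>0$ and $m_n=(n!)^\sigma$. By
Theorem~\ref{thm:DC}, the infimum of the admissible constants is
$\lambda\digamma$. To decide whether it is attained, we have to determine the
subexponential part of $B_n$.

\subsection{Dominant terms}
With $A=2^sc_\kappa K$, Lemma~\ref{lem:logconvex}(a) gives
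\begin{equation}\label{eq:A}
  (k+1)a_{k+1}\le(k+1)(c_\kappa K)^km_{k+1}\le A^km_k\le(Ak^\sigma)^k,
  \qquad k\ge1 .
\end{equation}
Put $A'=A^2\sum_{k\ge2}k^{2\sigma}2^{2-k}$. For $\rho>0$ and an integer
$J\ge0$, it follows that
\begin{equation}\label{eq:tail}
  \sum_{k=2}^Ja_{k+1}\rho^k\le A'\rho^2
  \quad\text{whenever}\quad AJ^\sigma\rho\le\tfrac12 .
\end{equation}
Let $\varepsilon\in(0,1/4)$ satisfy $A(2\varepsilon)^\sigma\le1/2$. For each
$n$, we set
\[
  J=\lfloor\varepsilon n\rfloor\quad\text{and}\quad
  \tau=\bigl((1-\varepsilon)n\bigr)^{-\sigma}.
\]
Then
\begin{equation}\label{eq:tau}
  J^\sigma\tau\le(2\varepsilon)^\sigma\quad\text{and}\quad
  m_{n-j}\le m_n\tau^j\quad\text{for }0\le j\le J .
\end{equation}
The next lemma shows that only the terms with $r\ge n-J$ in \eqref{eq:FdB} need
a precise estimate.

\begin{lemma}\label{lem:dominant}
Let $(H_n)$ be nondecreasing with $H_n\ge1$. Suppose that the coefficients of
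$g(t)=\sum_{n\ge1}g_nt^n$ satisfy $0\le g_n\le a_n$ for all $n$, and
\begin{equation}\label{eq:rec}
  g_n\le Km_nH_n+K\sum_{r=2}^{n-J-1}m_r[t^n]g^r
\end{equation}
for all large $n$. Then $\limsup g_n/(Km_nH_n)\le1$.
\end{lemma}

\begin{proof}
Let $p=n-J-1$ and expand $[t^n]g^r$ as a sum over $C(n,r)$. The tuples whose
entries are all at most $p$ contribute at most $a_n^{[p]}$ to \eqref{eq:rec}. By
Stirling's formula, $\omega_p/\omega_n\to(1-\varepsilon)^\sigma$.
Lemma~\ref{lem:logconvex}(b) with $\theta^2>(1-\varepsilon)^\sigma$ therefore
gives
\[
  a_n^{[p]}/m_n\le\theta^{-2n}(\omega_p/\omega_n)^{n-1}\to0 .
\]
Every other tuple has an entry $n-j$ with $1\le j\le J$. These tuples
contribute at most
\[
  \sum_{j=1}^Jg_{n-j}\,[t^j]\Bigl(K\sum_{r\ge2}rm_ra^{r-1}\Bigr)
  \le\sum_{j=1}^Jg_{n-j}\,(j+1)a_{j+1},
\]
where we compared coefficients in $a'=1+a'K\sum_{r\ge2}rm_ra^{r-1}$. By
\eqref{eq:A},
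\[
  \sum_{j=1}^J\frac{m_{n-j}}{m_n}(j+1)a_{j+1}
  \le\sum_{j=1}^JA^j\binom nj^{-\sigma}
  \le\sum_{j=1}^J\bigl(A(j/n)^\sigma\bigr)^j .
\]
The $j$th term of the last sum is at most $2^{-j}$ and tends to zero, so the sum
tends to zero. Thus $x_n=g_n/(Km_nH_n)$ satisfies
\[
  x_n\le1+o(1)+o(1)\max_{k<n}x_k .
\]
This shows first that $(x_n)$ is bounded, and then that $\limsup x_n\le1$.
\end{proof}

The asymptotics of $a_n$ now follow. They are the counterpart, for the series
\eqref{eq:a}, of results in \cite{Ben,JJS}.

\begin{lemma}\label{lem:asymp}
As $n\to\infty$, we have $\log(a_n/(Km_n))\sim a_2n^{1-\sigma}$ if
$\sigma\le1$, and $a_n\sim Km_n$ if $\sigma>1$.
\end{lemma}

\begin{proof}
By \eqref{eq:tail} and \eqref{eq:tau}, the terms with $r=n-j\ge n-J$ in
\eqref{eq:a} satisfy
\[
  \sum_{j=0}^Jm_{n-j}[t^n]a^{n-j}
  \le m_n\sum_{j=0}^J\tau^j[t^j](a/t)^n
  \le m_n(1+a_2\tau+A'\tau^2)^n .
\]
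Given $\eta>0$, choose $\varepsilon$ so small that
$(1-\varepsilon)^{-\sigma}<1+\eta$. Then Lemma~\ref{lem:dominant} applies to
$g=a$, with $H_n=\exp((1+\eta)a_2n^{1-\sigma})$ if $\sigma\le1$ and with
$H_n=1+\eta$ if $\sigma>1$. This proves the upper estimates.

For the lower estimates, replace $a$ by $t+a_2t^2$ on the right-hand side of
\eqref{eq:a}. With $y=(1-2\varepsilon)a_2n^{1-\sigma}$, the inequality
$m_{n-j}\ge m_nn^{-\sigma j}$ gives
\[
  \frac{a_n}{Km_n}
  \ge\sum_{j=0}^Jn^{-\sigma j}\binom{n-j}{j}a_2^j
  \ge\sum_{j=0}^J\frac{y^j}{j!}
  \ge\Bigl(1-\frac{y}{J+1}\Bigr)\e^y .
\]
Here $y/(J+1)\to0$, and $\varepsilon$ can be taken arbitrarily small.
\end{proof}

\subsection{Cancellation in the Fa\`a di Bruno formula}
Let $K<2$ and let $h$ be a unit vector. Then $\|\Dif\hat S(0)[h]\|<1$, so the
norm of $\Dif G(0)[h]$ does not change under small perturbations in
$\{0\}\times\Ucal$. All higher derivatives of $G$ take their values in this
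subspace. We use these two facts to improve on \eqref{eq:triangle}.

\begin{lemma}\label{lem:cancel}
Let $K<2$, let $\hat R$ be $K$-normalised and let $h_1,\dots,h_n$ be unit
vectors. Let $r=n-j$ with $0\le j\le J$, and let $\rho>0$ satisfy
$AJ^\sigma\rho\le1/2$. Then
\[
  \frac1{n!}\Bigl\|\sum_{\pi\in\Pcal(n,r)}\Dif^r\hat R(0)[G_P:P\in\pi]\Bigr\|
  \le Km_r\Bigl(\frac\e\rho\Bigr)^j\exp(A''n\rho^2),
\]
where $A''=A'+a_2^2/(2(2-K)^2)$.
\end{lemma}

\begin{proof}
By the Hahn--Banach theorem, it suffices to show that
\begin{equation}\label{eq:b}
  \Bigl|\sum_{\pi\in\Pcal(n,r)}b[G_P:P\in\pi]\Bigr|
  \le\frac{n!}{r!}\Bigl(\frac\e\rho\Bigr)^j\exp(A''n\rho^2)
\end{equation}
for every real-valued symmetric $r$-linear form $b$ on $\Dcal\times\Ucal$ with
$\|b\|\le1$.

We first rewrite the sum. For $1\le i\le n$ and $I\subset\{1,\dots,n\}$ with
$|I|=r$, define polynomials in $x\in\Dcal$ by
\[
  W_i(x)=\sum_{k=0}^j\frac{\Dif^{k+1}G(0)[h_i,x,\dots,x]}{(k+1)!},
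  \qquad \Psi_I(x)=b[W_i(x):i\in I].
\]
If $i\notin Q$ and $|Q|\le j$, then
$\Dif^{|Q|}W_i(0)[h_l:l\in Q]=G_{Q\cup\{i\}}/(|Q|+1)$. Let $I^c$ be the
complement of $I$, which has $j$ elements. The Leibniz rule gives
\[
  \Dif^j\Psi_I(0)[h_l:l\in I^c]
  =\sum_{f\colon I^c\to I}
  b\Bigl[\frac{G_{f^{-1}(i)\cup\{i\}}}{|f^{-1}(i)|+1}:i\in I\Bigr].
\]
The pairs $(I,f)$ correspond bijectively to the partitions in $\Pcal(n,r)$ with
one marked element in each block. A partition $\pi$ has $\prod_{P\in\pi}|P|$
markings, and this cancels the denominators. Hence
\begin{equation}\label{eq:marking}
  \sum_{\pi\in\Pcal(n,r)}b[G_P:P\in\pi]
  =\sum_{|I|=r}\Dif^j\Psi_I(0)[h_l:l\in I^c].
\end{equation}

Next, fix $x$ with $\|x\|\le1$ and write
$W_i(\zeta x)=\sum_{k\ge0}\zeta^kz_{i,k}$, where $z_{i,k}=0$ for $k>j$. We have
$z_{i,0}=(h_i,\Dif\hat S(0)[h_i])$. For $k\ge1$, the vector $z_{i,k}$ lies in
$\{0\}\times\Ucal$, and $\|z_{i,k}\|\le a_{k+1}$ by Lemma~\ref{lem:majorant},
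as $\lambda=1$. With $\delta=(2-K)/a_2$, Lemma~\ref{lem:first} implies
\[
  \|z_{i,0}\pm\delta z_{i,1}\|\le\max\{1,K-1+\delta a_2\}=1 .
\]
We insert
\[
  W_i(\zeta x)=\frac{1+\zeta/\delta}2(z_{i,0}+\delta z_{i,1})
  +\frac{1-\zeta/\delta}2(z_{i,0}-\delta z_{i,1})
  +\sum_{k=2}^j\zeta^kz_{i,k}
\]
into $b$ and expand by multilinearity. The result is an identity between
scalar polynomials in $\zeta$, so it also holds for complex $\zeta$. On the
circle $|\zeta|=\rho$, the parallelogram law gives
\[
  \tfrac12|1+\zeta/\delta|+\tfrac12|1-\zeta/\delta|
  \le\sqrt{1+\rho^2/\delta^2}\le1+\frac{\rho^2}{2\delta^2}.
\]
Together with \eqref{eq:tail}, this bounds the polynomial
$\zeta\mapsto\Psi_I(\zeta x)$ on the circle by $(1+A''\rho^2)^r$. By Cauchy's
estimate,
\[
  |\Dif^j\Psi_I(0)[x,\dots,x]|\le j!\,\rho^{-j}\exp(A''n\rho^2).
\]

Finally, the norm of a symmetric $j$-linear form is at most $j^j/j!\le\e^j$
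times the norm of the associated homogeneous polynomial, see
\cite[Theorem~2.2]{Muj}. As the right-hand side of \eqref{eq:marking} has
$\binom nj$ terms and $\binom njj!=n!/r!$, we obtain \eqref{eq:b}.
\end{proof}

\subsection{The optimal bounds}

\begin{theorem}\label{thm:main}
Let $s>1$ and $K>1$. For $n\ge2$, define $E_n$ by
\[
  B_n=K\,(n!)^s\,\digamma^{n-1}\lambda^n\exp(E_n).
\]
Then $E_n\ge0$, and the following holds.
\begin{enumerate}
\item[(a)] Let $K\ge2$. If $s\le2$, then $E_n\sim2^{s-1}Kn^{2-s}$. If $s>2$,
then $E_n\to0$.
\item[(b)] Let $K<2$. If $s\le3/2$, there is a constant $C=C(s,K)$ such that
\[
  \tfrac12\bigl\lfloor n^{3-2s}/15\bigr\rfloor\le E_n\le Cn^{3-2s}
  \quad\text{for all }n\ge2 .
\]
If $s>3/2$, then $E_n\to0$.
\end{enumerate}
Consequently, every $\tF>\lambda\digamma$ is admissible and no
$\tF<\lambda\digamma$ is. The constant $\tF=\lambda\digamma$ is admissible if
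and only if $s\ge2$ in case~\textup{(a)}, and if and only if $s\ge3/2$ in
case~\textup{(b)}.
\end{theorem}

\begin{proof}
The inequality $E_n\ge0$ is part of \eqref{eq:sandwich}. Assertion~(a) follows
from \eqref{eq:exact} and Lemma~\ref{lem:asymp}, because $a_2=2^{s-1}K$. The
claims on admissibility are immediate from (a) and (b). So let $K<2$.

For the upper bounds, let $g_n$ be the supremum of $\|\Dif^nG(0)\|/n!$ over all
$K$-normalised germs. Then $g_n\le a_n$ and $\exp(E_n)\le g_n/(Km_n)$. Fix
$L\ge2$, choose $\varepsilon$ so small that
$AL\e(2\varepsilon)^\sigma\le1/2$, and put $\rho=L\e\tau$. By \eqref{eq:tau},
we have $AJ^\sigma\rho\le1/2$ and $m_{n-j}(\e/\rho)^j\le m_nL^{-j}$ for
$j\le J$. In \eqref{eq:FdB}, we use Lemma~\ref{lem:cancel} for $r\ge n-J$ and
\eqref{eq:triangle} for the other values of $r$. This gives
\[
  g_n\le Km_n\frac{L}{L-1}\exp(C_Ln^{1-2\sigma})
  +K\sum_{r=2}^{n-J-1}m_r[t^n]g^r
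\]
with $C_L=A''L^2\e^2(1-\varepsilon)^{-2\sigma}$. If $\sigma\le1/2$, we take
$L=2$ and apply Lemma~\ref{lem:dominant} with $H_n=2\exp(C_2n^{1-2\sigma})$. As
$1-2\sigma=3-2s\ge0$, this proves $E_n\le Cn^{3-2s}$. If $\sigma>1/2$, the
lemma applies with $H_n=(L+1)/(L-1)$, and letting $L\to\infty$ shows that
$E_n\to0$.

For the lower bound, let $j=\lfloor n^{1-2\sigma}/15\rfloor$ and $r=n-j$. We
may assume $j\ge1$. Then $r\ge3$, $r\ge n/2$ and $2r-1>n$. With
$\vartheta=\sqrt{j/r}$ and $1<K'<K$, consider the real polynomial
\[
  \hat R(d,u)=u-d^2-K'm_r\,
  \frac{\operatorname{Re}\bigl((-\im)^j(d+\im\vartheta u)^r\bigr)}
  {(1+\vartheta^2)^{r/2}} .
\]
It is $K'$-normalised, since
$|d+\im\vartheta u|\le(1+\vartheta^2)^{1/2}\|(d,u)\|$. Its solution satisfies
$\hat S(d)=d^2+O(d^r)$, and hence
\[
  \bigl(d+\im\vartheta\hat S(d)\bigr)^r=d^r(1+\im\vartheta d)^r+O(d^{2r-1}).
\]
We compare the coefficients of $d^n$ in $\hat R(d,\hat S(d))=0$. Using
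$\binom rj\ge(r/j)^j$, $m_r\ge m_nn^{-\sigma j}$ and $15>2\e^2$, we find
\[
  \frac{\hat S^{(n)}(0)}{n!}
  =K'm_r\binom rj\frac{\vartheta^j}{(1+\vartheta^2)^{r/2}}
  \ge K'm_n\Bigl(\frac{r\,n^{-2\sigma}}{\e j}\Bigr)^{j/2}
  \ge K'm_n\e^{j/2}.
\]
Lemma~\ref{lem:normal}(b) and $K'\to K$ now yield $E_n\ge j/2$.
\end{proof}

\begin{remark}
A growth constant of order $K\digamma$ comes with a large prefactor. Put
$y=2K^{1/\sigma}$, so that $Km_2=y^\sigma$. Since $y^n/n!\le\e^y$, estimate
\eqref{eq:explicit} shows that \eqref{eq:goal} holds with
\[
  \tF=c_\kappa\lambda\digamma\quad\text{and}\quad
  \tvs=\frac{\exp(2\sigma K^{1/\sigma})}{c_\kappa\digamma}.
\]
Conversely, let $K\ge2$ and $\tF=c\lambda\digamma$ with a fixed $c\ge1$. By
\eqref{eq:exact} and Lemma~\ref{lem:logconvex}(a), any valid prefactor
satisfies
$\digamma\tvs\ge y^{-\sigma}\sup_{n\ge2}c^{-n}(y^n/n!)^\sigma$. Hence
$\log(\digamma\tvs)$ has to be at least of order $K^{1/\sigma}$ as
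$K\to\infty$.
\end{remark}

\subsection{Optimality for a fixed residual}
The examples used so far, and the neighbourhoods on which they satisfy
Assumption~\ref{ass}, depend on $n$. The value $\lambda\digamma$ does not
rely on this freedom.

\begin{proposition}
Let $s>1$, $K>1$ and $\tF<\lambda\digamma$. There is a smooth
$R\colon\Rbb^2\to\Rbb$ with $R(0)=0$ that satisfies $|\Dif_2R|\ge1/\alpha$ and
\eqref{eq:Rbound} for $n\ge1$ on all of $\Rbb^2$, and whose solution has
\[
  T(S):=\limsup_{n\to\infty}\bigl(|S^{(n)}(0)|/(n!)^s\bigr)^{1/n}>\tF .
\]
\end{proposition}

\begin{proof}
We use a trigonometric series of the kind that is customary in the theory of
Denjoy--Carleman classes,
\[
  \chi(u)=\sum_{k\ge1}k^{-2}\Bigl(\frac{k!}{k^k}\Bigr)^s\bigl(1-\cos(k^su)\bigr).
\]
As $k!\,k^{r-k}\le r!$, we have $|\chi^{(r)}|\le2(r!)^s$ for $r\ge1$. For even
$r\ge2$, all terms of $\chi^{(r)}(0)$ have the same sign, so
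$|\chi^{(r)}(0)|\ge r^{-2}(r!)^s$. Thus $T(\chi)=1$.

If $K\le2$, let $\mu=0$ and $\hat R(d,u)=u-\eta\chi(d)$. If $K>2$, let
$0<\mu<K-1$ and $\hat R(d,u)=u-\eta\chi(u)-\mu d$. Define $R$ by
\eqref{eq:rescale} with $1+\mu<K''<K$. For small $\eta>0$, it satisfies the
required bounds on $\Rbb^2$, and $T(S)=\digamma T(\hat S)$. In the first case,
$T(\hat S)=1=\lambda$. In the second case, it suffices to show that
$T(\hat S)\ge\mu$, as $\mu$ can be chosen close to $\lambda$.

Suppose that $T(\hat S)<\nu<\mu$. Since $\hat S'(0)=\mu$, the germ
$(x,v)\mapsto(\nu/\mu)\hat S(v/\nu)-x$ is $K_1$-normalised for some $K_1$. Its
solution is $v(x)=\nu f(\mu x/\nu)$, where $f(u)=(u-\eta\chi(u))/\mu$ is the
inverse of $\hat S$. As $v'(0)=1$, Lemmas~\ref{lem:majorant}
and~\ref{lem:logconvex}(b) give $T(v)\le1$. This contradicts
$T(v)=(\mu/\nu)\,T(\chi)>1$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}
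We have shown that the bounds of \cite[Theorem~6]{HSS} are not optimal. For
$K\ge2$, they are replaced by the exact values \eqref{eq:exact}. For $s>1$, the
set of admissible growth constants is now known for every $K$, including its
endpoint. Our upper bounds use the hypotheses only at the point $(d,S(d))$
under consideration. They can therefore be substituted for
\cite[Theorem~6]{HSS} in the applications to semilinear elliptic equations in
\cite[Sections~3 and~4]{HSS}.

Three questions are left open. For $s=1$ and $1<K<2$, we have not found the
optimal growth constant. The ratio of the upper and lower bounds in
Theorem~\ref{thm:analytic} is at most three and tends to one as $K\to2$. Next,
Theorem~\ref{thm:main}(b) gives the order of $E_n$ for $s<3/2$, but no
asymptotic constant. Finally, our statements on the endpoint
$\tF=\lambda\digamma$ concern prefactors that depend only on $s$, $\alpha$,
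$\varsigma$ and $\digamma$, as in \cite{HSS}. We do not know whether the
thresholds for $s$ change when $\tvs$ may also depend on the distance of $d$
from the boundary of $D^\star$.

\begin{thebibliography}{99}

\bibitem{Ben}
E.A. Bender.
\newblock An asymptotic expansion for the coefficients of some formal power
series.
\newblock {\em J. London Math. Soc. (2)}, 9:451--458, 1975.

\bibitem{Bor}
M.~Borinsky.
\newblock Generating asymptotics for factorially divergent sequences.
\newblock {\em Electron. J. Combin.}, 25(4), 2018. arXiv:1603.01236.

\bibitem{BF}
A.~Bounemoura and J.~F\'ejoz.
\newblock KAM, $\alpha$-Gevrey regularity and the $\alpha$-Bruno--R\"ussmann
condition, 2017.
\newblock arXiv:1705.06909.

\bibitem{CL1}
A.~Chernov and T.~L\^e.
\newblock Analytic and Gevrey class regularity for parametric elliptic
eigenvalue problems and applications, 2023.
\newblock arXiv:2306.07010.

\bibitem{CL2}
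A.~Chernov and T.~L\^e.
\newblock Analytic and Gevrey class regularity for parametric semilinear
reaction-diffusion problems and applications in uncertainty quantification,
2023.
\newblock arXiv:2309.17397.

\bibitem{HSS}
H.~Harbrecht, M.~Schmidlin, and C.~Schwab.
\newblock The Gevrey class implicit mapping theorem with application to UQ of
semilinear elliptic PDEs, 2023.
\newblock arXiv:2310.01256.

\bibitem{JJS}
S.~Janson, T.~Jonsson, and S.\"O. Stef\'ansson.
\newblock Random trees with superexponential branching weights.
\newblock {\em J. Phys. A}, 44:485002, 2011. arXiv:1104.2810.

\bibitem{Koi}
M.~Koike.
\newblock Inverse mapping theorem in the ultradifferentiable class.
\newblock {\em Proc. Japan Acad. Ser. A Math. Sci.}, 72:171--172, 1996.

\bibitem{Kom}
H.~Komatsu.
\newblock The implicit function theorem for ultradifferentiable mappings.
\newblock {\em Proc. Japan Acad. Ser. A Math. Sci.}, 55:69--72, 1979.

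\bibitem{KP}
S.G. Krantz and H.R. Parks.
\newblock {\em The Implicit Function Theorem: History, Theory, and
Applications}.
\newblock Birkh\"auser, Boston, 2002.

\bibitem{Muj}
J.~Mujica.
\newblock {\em Complex Analysis in Banach Spaces}.
\newblock North-Holland, Amsterdam, 1986.

\bibitem{RS}
A.~Rainer and G.~Schindl.
\newblock Equivalence of stability properties for ultradifferentiable function
classes.
\newblock {\em RACSAM}, 110:17--32, 2016. arXiv:1407.6673.

\bibitem{RoS}
F.~Rohner and C.~Schwab.
\newblock Higher-order QMC $hp$-FEM UQ for singular perturbation:
reaction--diffusion with Gevrey-parametric reaction coefficient, 2026.
\newblock arXiv:2610.39738.

\bibitem{Sta}
R.P. Stanley.
\newblock {\em Enumerative Combinatorics}, volume~2.
\newblock Cambridge University Press, Cambridge, 1999.

\bibitem{Yam}
T.~Yamanaka.
\newblock Inverse map theorem in the ultra-$F$-differentiable class.
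\newblock {\em Proc. Japan Acad. Ser. A Math. Sci.}, 65:199--202, 1989.

\end{thebibliography}

\end{document}
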